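\documentclass[12pt,reqno]{amsart}
\usepackage[letterpaper,margin=1.15in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\DD}{\mathcal D}
\newcommand{\La}{\mathcal L}
\newcommand{\grad}{\nabla}
\newcommand{\dd}{\,d}
\DeclareMathOperator{\RCap}{Cap}
\DeclareMathOperator{\supp}{supp}

\title[Brunn--Minkowski by the second derivative test]{Brunn--Minkowski for Riesz
capacity by the second derivative test}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Clark and Laugesen's Brunn--Minkowski inequality
for the Riesz $p$-capacity of compact sets in $\R^n$, $n-1\le p<n$,
together with its equality case. After two variables are added, the
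potentials satisfy a constant coefficient equation along a hyperplane,
and the inequality follows from the second derivative test.
The equality case follows from a Taylor expansion at infinity.
\end{abstract}

\maketitle

\section{\bf Introduction and main results}\label{sec:introduction}

How much analysis is needed to show that Riesz capacity is superadditive
under Minkowski addition? Clark and Laugesen \cite{CL} recently proved
superadditivity for exponents $n-1\le p<n$ and found the cases of equality,
using viscosity and weak solutions of a weighted equation and the curvature
of level sets. This paper derives both results from calculus and Frostman's
classical bound on the equilibrium potential.

\subsection*{Riesz capacity}

Let $\PP(K)$ be the set of Borel probability measures on a nonempty compact
set $K\subset\R^n$. For $0<p<n$, the energy and capacity of $K$ are
\[
  V_p(K)=\min_{\mu\in\PP(K)}\iint|x-y|^{-p}\dd\mu(x)\dd\mu(y),
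  \qquad \RCap_p(K)=V_p(K)^{-1/p}.
\]
For $p=0$ the kernel is $\log(1/|x-y|)$ and $\RCap_0(K)=e^{-V_0(K)}$.
Infinite energy means zero capacity, and a minimizing $\mu$ is an
equilibrium measure. Capacity increases with the set, and
$\RCap_p(cK+b)=c\RCap_p(K)$ for $c>0$ and $b\in\R^n$.

\begin{theorem}[Capacitary Brunn--Minkowski; {\cite[Theorem 2]{CL}}]\label{thm:BM}
Suppose $n\ge1$ and $n-1\le p<n$. All nonempty compact sets
$K,L\subset\R^n$ satisfy
\begin{equation}\label{eq:BM}
  \RCap_p(K+L)\ge\RCap_p(K)+\RCap_p(L).
\end{equation}
\end{theorem}

\subsection*{Equality}

\begin{theorem}[Cases of equality; {\cite[Theorem 4]{CL}}]\label{thm:equality}
In Theorem~\ref{thm:BM}, suppose both $K$ and $L$ have positive capacity.
The two sides of \eqref{eq:BM} are equal exactly when $K$ is convex and
$L=cK+b$ for some $c>0$ and $b\in\R^n$.
\end{theorem}

\subsection*{What makes the proofs short}

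First, we extend the potentials by two variables rather than one. The
singular drift in the Caffarelli--Silvestre equation then becomes a second
derivative with constant coefficient, and the plane containing the sets
needs no separate treatment.

Second, we smooth the kernel on the Minkowski sum. The resulting potential
is a smooth strict supersolution, which we compare directly with the
potentials of $K$ and $L$ at a maximum point. No supremal convolution is
formed, and so its regularity, the exclusion of critical points and the
passage from viscosity to weak solutions do not arise. Neither does
boundary regularity of the sets.

Third, for equality we examine the lowest moment at which the two
equilibrium measures differ. One explicit choice of test points shows that
it must be a first moment, which a translation removes. This calculation
replaces the level set foliation, curvature operators and analytic
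continuation in \cite[Section 5 and Appendix A]{CL}.

\subsection*{Structure of the paper}

Section~\ref{sec:literature} credits earlier work, and
Section~\ref{sec:potentials} sets up the potentials.
Theorems~\ref{thm:BM} and~\ref{thm:equality} are proved in
Sections~\ref{sec:inequality} and~\ref{sec:equality}, respectively.

\section{\bf Earlier results and methods}\label{sec:literature}

\subsection*{Capacitary inequalities}

For convex bodies, the Newtonian case $p=n-2$ of \eqref{eq:BM} is due to
Borell \cite{B83}, with equality settled by Caffarelli--Jerison--Lieb
\cite{CJL96}. Colesanti--Salani \cite{CS03} treated variational capacities,
and Novaga--Ruffini \cite{NR15} the Riesz exponent $p=n-1$.
Akman \cite{A26} removed the convexity assumption for variational
capacities, which covers $p=n-2$ and $p=n-1$. Clark--Laugesen handled the
line in \cite{CLline} and the range $n-1<p<n$ in \cite{CL}, the work
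closest to ours.

\subsection*{Maximum principles}

The comparison of potentials in Lemma~\ref{lem:three-point} is the one
obtained in \cite[Section 4]{CL}; only its proof is different.
It descends from Gabriel \cite{G55} and Borell \cite{B83}, as does the
device of moving two points in parallel at speeds matched to the gradients.
Maximizing a function of several points is the method of Korevaar
\cite{K83}. Borell \cite{B03} used it for Ehrhard's inequality (see also
Ivanisvili \cite{I16}), and Weinkove \cite{W17} used it for level sets of
harmonic functions. Smooth substitutes for the minimum appear in
Cuoghi--Salani \cite{CuS06}.

Our operator $\DD$ rewrites the extension operator of
Caffarelli--Silvestre \cite{CS07}, who interpret its drift as a fractional
number of added dimensions. It also reflects the fact, found in
Harvey--Lawson \cite[Section 10]{HL14}, that a weighted sum of the Hessian
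eigenvalues of a Riesz kernel vanishes.

\subsection*{Equality arguments}

The idea of seeking rigidity near infinity comes from \cite{CJL96}, and
weighted spherical means are used for that purpose in \cite{CL}.
Two short arguments are borrowed and reproduced in full: the quantile
coupling of \cite{CLline}, needed only for $(n,p)=(1,0)$, and the recovery
of the sets from their common equilibrium measure in
\cite[Section 5, Step 4]{CL}, which draws on \cite{A26}.

\section{\bf Potentials in two extra variables}\label{sec:potentials}

\subsection*{Normalization}

Inequality \eqref{eq:BM} is clear if a summand has zero capacity, because
$K+L$ contains a translate of the other summand. Otherwise call the
capacities $c_0,c_1$, set $\lambda=c_1/(c_0+c_1)$, and divide $K$ by $c_0$
and $L$ by $c_1$. Thus we assume from now on that
\[
  \RCap_p(K)=\RCap_p(L)=1,\qquad 0<\lambda<1,\qquad M=(1-\lambda)K+\lambda L.
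\]
We must show that $\RCap_p(M)\ge1$, with equality only if $K$ and $L$ are
translates of one convex set. Note $V_p(M)<\infty$, since $M$ contains a
translate of $\lambda L$.

Let $\mu,\nu$ be equilibrium measures of $K,L$. The one result we quote
from potential theory is Frostman's bound
\cite[Theorems 4.2.15 and 4.5.11]{BHS19}: for $n-1\le p<n$, an equilibrium
measure $\mu$ of a compact set $K$ of positive capacity satisfies
\begin{equation}\label{eq:frostman}
  \int|x-y|^{-p}\dd\mu(y)\le V_p(K)\qquad\text{for all }x\in\R^n,
\end{equation}
with the logarithmic kernel when $p=0$.
For the rest of this section, $p>0$.

\subsection*{A constant coefficient operator}

Write points of $\R^{n+2}$ as $X=(x,t,s)$. Identify $\R^{n+1}$ with
$\{s=0\}$ and $\R^n$ with $\{t=s=0\}$, and put
\[
  \DD=\Delta_x+\partial_t^2+a\,\partial_s^2,\qquad a=p-n+1\ge0.
\]
The coefficients are nonnegative, and so $\DD g\le0$ at any local maximum
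of a smooth function $g$. For $\varepsilon\ge0$, the kernel
$k_\varepsilon(X)=(|X|^2+\varepsilon)^{-p/2}$ has
\[
  \partial_i^2k_\varepsilon
  =p\,(|X|^2+\varepsilon)^{-p/2-2}
  \bigl((p+2)X_i^2-|X|^2-\varepsilon\bigr).
\]
The coefficients of $\DD$ add up to $p+2$. Hence
\begin{equation}\label{eq:kernel}
  \DD k_\varepsilon=-p(p+2)\,\varepsilon\,(|X|^2+\varepsilon)^{-p/2-2}
  \qquad\text{on }\R^{n+1},
\end{equation}
where the origin is excluded if $\varepsilon=0$.

\subsection*{Potentials of the summands}

Define $u$ on $\R^{n+2}$ by
\[
  u(X)=\int|X-y|^{-p}\dd\mu(y)\quad\text{for }X\notin K,
  \qquad u=1\quad\text{on }K.
\]
Since $|X-y|\ge|x-y|$, Frostman's bound gives $u\le1$. As $u$ is smooth off
the closed set $K$, it is upper semicontinuous everywhere. It tends to zero
at infinity, and \eqref{eq:kernel} gives $\DD u=0$ on
$\R^{n+1}\setminus K$. Define $v$ in the same way from $L$ and $\nu$.

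\subsection*{Smooth potentials for the sum}

\begin{lemma}[Strict supersolutions]\label{lem:smooth}
There are $\sigma\in\PP(M)$ and positive functions
$w_j\in C^\infty(\R^{n+2})$, each a decreasing function of $t^2+s^2$ for
fixed $x$, such that $w_j\ge1$ on $M$, $\DD w_j<0$ on $\R^{n+1}$, and
\[
  \lim_{j\to\infty}w_j(X)=w(X):=\frac1{V_p(M)}\int|X-y|^{-p}\dd\sigma(y),
  \qquad X\notin M.
\]
\end{lemma}

\begin{proof}
Take $\varepsilon_j\downarrow0$. Let $\sigma_j\in\PP(M)$ minimize the energy
for the continuous kernel $k_{\varepsilon_j}$, with minimum value $V_j>0$,
and set
\[
  w_j(X)=\frac1{V_j}\int k_{\varepsilon_j}(X-y)\dd\sigma_j(y).
\]
For $x\in M$, the energy of $(1-\tau)\sigma_j+\tau\delta_x$ has derivative
$2V_j(w_j(x)-1)$ at $\tau=0$, and so $w_j(x)\ge1$. The monotonicity is
evident, and $\DD w_j<0$ on $\R^{n+1}$ by \eqref{eq:kernel}.

Pass to a subsequence with $\sigma_j\to\sigma$ weak-$*$. The kernels
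increase as $\varepsilon$ decreases, so that $V_j\le V_p(M)$ and
$\iint k_\varepsilon(x-y)\dd\sigma\dd\sigma\le\liminf V_j$ for each
$\varepsilon>0$. Monotone convergence as $\varepsilon\downarrow0$ gives
$V_p(M)\le\liminf V_j$. Hence $V_j\to V_p(M)$, and $w_j\to w$ off $M$.
\end{proof}

\section{\bf Proof of Theorem~\ref{thm:BM} --- the inequality}\label{sec:inequality}

Assume $p>0$ until the logarithmic case is taken up below.

\begin{lemma}[Three point inequality]\label{lem:three-point}
If $Y,Z\in\R^{n+2}$ and $X=(1-\lambda)Y+\lambda Z\notin M$, then
\[
  w(X)\ge\min\{u(Y),v(Z)\}.
\]
\end{lemma}

The lemma implies the theorem. Indeed, take $Y=Z=X$, multiply by $|X|^p$
and let $|X|\to\infty$ to get $1/V_p(M)\ge1$, that is, $\RCap_p(M)\ge1$.

To prove the lemma, we fix $j$ and show for all $Y,Z\in\R^{n+2}$ that
\begin{equation}\label{eq:goal}
  w_j(X)\ge\min\{u(Y),v(Z)\},\qquad X=(1-\lambda)Y+\lambda Z.
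\end{equation}
Call the map $(x,t,s)\mapsto(x,\sqrt{t^2+s^2},0)$ \emph{folding}.
Folding both $Y$ and $Z$ preserves $u(Y)$, $v(Z)$ and the $x$-component of
$X$. By the triangle inequality it cannot bring $X$ closer to $\R^n$, and so
it cannot increase $w_j(X)$. The maximum points below may therefore be
taken in $\R^{n+1}$.

\subsection*{Step 1 --- one point lies in its set}

Fix $Y\in K$ and consider
\[
  \Psi(Z)=v(Z)-w_j\bigl((1-\lambda)Y+\lambda Z\bigr).
\]
This function is upper semicontinuous, is at most $0$ on $L$, and lies
below $v$, which vanishes at infinity. If $\Psi$ were positive somewhere,
it would attain its maximum over $\R^{n+2}$ at a point of
$\R^{n+1}\setminus L$. There $\DD\Psi=-\lambda^2\DD w_j(X)>0$, which is
impossible. So \eqref{eq:goal} holds when $Y\in K$, and likewise when
$Z\in L$.

\subsection*{Step 2 --- smoothing the minimum}

For $\delta>0$ put
\[
  H(\xi,\zeta)=\tfrac12\Bigl(\xi+\zeta-\sqrt{(\xi-\zeta)^2+\delta^2}\Bigr).
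\]
Then $H\le\min\{\xi,\zeta\}$, with convergence as $\delta\to0$, and the
partial derivatives $H_1,H_2$ are positive with sum $1$. Suppose
\eqref{eq:goal} fails. Then for some $\delta$, the function
\[
  \Phi(Y,Z)=H\bigl(u(Y),v(Z)\bigr)-w_j\bigl((1-\lambda)Y+\lambda Z\bigr)
\]
is positive somewhere. It is upper semicontinuous and lies below
$\min\{u(Y),v(Z)\}$, which tends to $0$ as $|Y|+|Z|\to\infty$.
Hence $\Phi$ attains a positive maximum over $\R^{n+2}\times\R^{n+2}$, at a
pair $Y,Z\in\R^{n+1}$. Step~1 shows $Y\notin K$ and $Z\notin L$, and so
$\Phi$ is smooth near this pair.

\subsection*{Step 3 --- the second derivative test}

Evaluate $H_1,H_2$ at $(u(Y),v(Z))$ and set $\alpha=H_1/(1-\lambda)$ and
$\beta=H_2/\lambda$. Then $(1-\lambda)\alpha+\lambda\beta=1$, and the
vanishing of $\grad\Phi$ says
\begin{equation}\label{eq:gradients}
  \alpha\grad u(Y)=\grad w_j(X)=\beta\grad v(Z).
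\end{equation}
The function of $W\in\R^{n+2}$ given by
\[
  g(W)=\Phi(Y+\alpha W,Z+\beta W)
  =H\bigl(u(Y+\alpha W),v(Z+\beta W)\bigr)-w_j(X+W)
\]
has a maximum at $W=0$. The nonlinear part of $H$ depends only on the
difference $u(Y+\alpha W)-v(Z+\beta W)$, whose gradient vanishes at $W=0$
by \eqref{eq:gradients}. Thus the second derivatives of $H$ drop out of the
chain rule, leaving
\[
  \DD g(0)=H_1\alpha^2\,\DD u(Y)+H_2\beta^2\,\DD v(Z)-\DD w_j(X)
  =-\DD w_j(X)>0.
\]
This contradiction proves \eqref{eq:goal}. Letting $j\to\infty$ gives
Lemma~\ref{lem:three-point}, and hence Theorem~\ref{thm:BM} for $p>0$.

\subsection*{The logarithmic case}

If $p=0$ then $n=1$, and we follow \cite{CLline}. Let $q_0,q_1$ be the
nondecreasing maps that push Lebesgue measure on $(0,1)$ forward to
$\mu,\nu$. Then $q=(1-\lambda)q_0+\lambda q_1$ pushes it forward to a
measure in $\PP(M)$. Increments of $q_0$ and $q_1$ have the same sign, and
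so by concavity
\[
  \log|q(\tau)-q(\tau')|\ge(1-\lambda)\log|q_0(\tau)-q_0(\tau')|
  +\lambda\log|q_1(\tau)-q_1(\tau')|.
\]
Both terms on the right integrate to $0$ over $(0,1)^2$. Hence
$V_0(M)\le0$, completing the proof of Theorem~\ref{thm:BM}.
If $V_0(M)=0$, then strict concavity forces the increments of $q_0$ and
$q_1$ to agree almost everywhere, so that $\nu$ is a translate of $\mu$.

\subsection*{Why does the proof stop at \texorpdfstring{$p=n-1$}{p=n-1}?}

For $p<n-1$ the coefficient $a$ is negative, and $\DD g$ may be positive at
a maximum. We make no progress on the range $n-2<p<n-1$ in
\cite[Conjecture 3]{CL}.

\section{\bf Proof of Theorem~\ref{thm:equality} --- equality}\label{sec:equality}

If $K$ is convex then $K+(cK+b)=(1+c)K+b$, which gives equality in
\eqref{eq:BM}.

Conversely, keep the normalization of Section~\ref{sec:potentials} and
suppose $\RCap_p(M)=1$. Translate $K$ and $L$ so that $\mu$ and $\nu$ have
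barycenter $0$. We will show $\mu=\nu$ and then recover the sets.
For $p=0$ we already know $\mu=\nu$, and so in Steps~1--3 we take $p>0$.
These steps take place in $\R^{n+1}$, with $X=(x,t)=r\Theta$ and
$|\Theta|=1$.

\subsection*{Step 1 --- spherical means}

For functions of $x$ and $t^2+s^2$ one has $\partial_s^2=t^{-1}\partial_t$
at $s=0$, $t>0$. Hence by \eqref{eq:kernel}, the functions $|X|^{-p},u,v,w$
are annihilated on $\{t>0\}$ by
\[
  \La=\Delta_{x,t}+\frac at\,\partial_t
  =t^{-a}\operatorname{div}(t^a\grad\,\cdot\,).
\]
Given $g$ that is smooth outside a ball and even in $t$, define
\[
  \overline g(r)=\int_{\{|\Theta|=1,\ \Theta_{n+1}>0\}}
  g(r\Theta)\,\Theta_{n+1}^a\dd S.
\]
Apply the divergence theorem to $t^a\grad g$ on upper half shells. The flat
boundary contributes nothing, as $g_t=O(t)$. Since $n+a=p+1$, the result is
\begin{equation}\label{eq:mean}
  \overline{\La g}=r^{-p-1}\bigl(r^{p+1}\,\overline g\,'\bigr)'.
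\end{equation}
In particular, $F=w-(1-\lambda)u-\lambda v$ has mean $\overline F=A+Br^{-p}$
for large $r$, with constants $A,B$. But $u,v,w$ are potentials of
probability measures, because $V_p(M)=1$, and so $F=O(r^{-p-1})$. Thus
\begin{equation}\label{eq:zero-mean}
  \overline F(r)=0\qquad\text{for all large }r.
\end{equation}

\subsection*{Step 2 --- the first moment that differs}

Suppose $\mu\ne\nu$. By the Weierstrass theorem some moment of $\mu-\nu$ is
nonzero. Let $m$ be the lowest order of such a moment; the masses and
barycenters agree, so $m\ge2$. Taylor expansion of $|X-y|^{-p}$ in $y$ gives
\begin{equation}\label{eq:leading}
  u-v=f+O(r^{-p-m-1}),\qquad \grad(u-v)=\grad f+O(r^{-p-m-2}),
\end{equation}
where
\[
  f=P(\partial_x)|X|^{-p},\qquad
  P(x)=\sum_{|\gamma|=m}\frac{(-x)^\gamma}{\gamma!}\int y^\gamma\dd(\mu-\nu)(y).
\]
The function $f$ is even in $t$ and homogeneous of degree $-p-m$, with
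$\La f=0$. Repeated differentiation shows
$|X|^{p+2m}f=cP(x)+|X|^2Q(X)$ for some constant $c\ne0$ and polynomial $Q$.
The nonzero polynomial $P$ does not involve $t$, and so is not divisible by
$|x|^2+t^2$. Hence $f\not\equiv0$.
Applying \eqref{eq:mean} to $g=f^2$, for which $\La g=2|\grad f|^2$, we
obtain
\begin{equation}\label{eq:eigenvalue}
  \overline{|\grad f|^2}(1)=(p+m)(p+2m)\,\overline{f^2}(1),
  \qquad \overline{f^2}(1)>0.
\end{equation}

\subsection*{Step 3 --- testing the three point inequality}

We contradict \eqref{eq:zero-mean} by choosing $Y$ and $Z$ well in
Lemma~\ref{lem:three-point}. In this step $f$ and $\grad f$ are evaluated
at $\Theta$, and error terms are uniform as $r\to\infty$. Define $\Xi$ by
\[
  p\,\Xi=\grad f+(p+m+1)f\,\Theta,
\]
so that $p\,\Xi\cdot\Theta=f$ by Euler's identity. For $|\tau|\le1$ let
\[
  W=r^{1-m}(\Xi+\tau\Theta),\qquad Y=X+\lambda W,\qquad Z=X-(1-\lambda)W.
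\]
Then $X=(1-\lambda)Y+\lambda Z$, and $|W|\le1$ for large $r$. Within unit
distance of $X$, both $u$ and $v$ have gradient and Hessian
\[
  -pr^{-p-1}\Theta+O(r^{-p-2})\quad\text{and}\quad
  pr^{-p-2}\bigl((p+2)\Theta\otimes\Theta-I\bigr)+O(r^{-p-3}).
\]
To first order, using \eqref{eq:leading},
\[
  u(Y)-v(Z)=r^{-p-m}\bigl(f-p\,\Xi\cdot\Theta-p\tau+O(1/r)\bigr)
  =r^{-p-m}\bigl(-p\tau+O(1/r)\bigr).
\]
By the intermediate value theorem we can choose $\tau=O(1/r)$ so that
$u(Y)=v(Z)$. Lemma~\ref{lem:three-point} then gives
$w(X)\ge(1-\lambda)u(Y)+\lambda v(Z)$. Expanding to second order, we find
\begin{align*}
  \frac{F(X)}{\lambda(1-\lambda)}
  &\ge\frac{u(Y)-u(X)}{\lambda}+\frac{v(Z)-v(X)}{1-\lambda}\\
  &=\grad(u-v)(X)\cdot W
   +\frac p2\,r^{-p-2}\bigl((p+2)(\Theta\cdot W)^2-|W|^2\bigr)
   +O(r^{-p-2m-1})\\
  &=\frac{r^{-p-2m}}{2p}
   \Bigl(2\grad f\cdot p\,\Xi-|p\,\Xi|^2+(p+2)f^2+O(1/r)\Bigr)\\
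  &=\frac{r^{-p-2m}}{2p}
   \Bigl(|\grad f|^2-(p+m+1)^2f^2+(p+2)f^2+O(1/r)\Bigr).
\end{align*}
Now take spherical means and use \eqref{eq:eigenvalue}. Because
\[
  (p+m)(p+2m)-(p+m+1)^2+(p+2)=(m-1)(p+m-1)>0,
\]
we get $\overline F(r)>0$ for large $r$, contrary to \eqref{eq:zero-mean}.
Therefore $\mu=\nu$.

\subsection*{Step 4 --- from the measure to the sets}

This step follows \cite{CL} and includes $p=0$. Let $V$ be the common
energy of $K,L,M$, let $U$ be the potential of $\mu$ on $\R^n$ (the left
side of \eqref{eq:frostman}), and put $S=\supp\mu\subset K\cap L\subset M$.
We have $U\le V$ everywhere. Off $S$,
\[
  \Delta U(x)=c\int|x-y|^{-p-2}\dd\mu(y)>0,
\]
where $c=p(p-n+2)$ if $p>0$ and $c=1$ if $p=0$. So $U$ has no maximum point
off $S$, and hence $U<V$ there.

Suppose $\eta\in\PP(M)$ has finite energy. The energy of
$(1-\tau)\mu+\tau\eta$, $0\le\tau\le1$, is least at $\tau=0$, and
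differentiating there gives $\int U\dd\eta\ge V$. Thus
$\supp\eta\subset S$. For $x\in K$, take $\eta$ to be the image of $\mu$
under the contraction $y\mapsto(1-\lambda)x+\lambda y$. It has finite
energy and lies on $M$, so that
\begin{equation}\label{eq:contraction}
  (1-\lambda)x+\lambda S\subset S,\qquad x\in K.
\end{equation}
The closed set $S$ is invariant under this contraction and therefore
contains its fixed point $x$. Hence $K=S$, and by symmetry $L=S$.

Finally, if $S$ were not convex, there would be distinct $x,y\in S$ joined
by an open segment that misses $S$. Yet $(1-\lambda)x+\lambda y\in S$ by
\eqref{eq:contraction}. So $K=L$ is convex, and the original sets are
translated dilates of it. This proves Theorem~\ref{thm:equality}.

\end{document}
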